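\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}{\mathbin{\overset{\mathrm w}{\otimes}}}

\begin{document}

\title[Completeness of the action variables]{Completeness of the action variables for integrable Hamiltonian systems of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

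\begin{abstract}
We determine when the action variables of an integrable system are a complete set of $C^\infty$ symplectic invariants. The integral map is assumed to be proper, real-analytic and of finite type. The number of degrees of freedom is arbitrary, and the singularities may be degenerate and of any corank. We prove that the actions determine a smooth symplectic form up to a fiber-preserving diffeomorphism if and only if, near every fiber, the cycles of the real Liouville tori generate the first homology of the complexified fibers under monodromy. When this condition fails, the asymptotics of the actions along complex cycles supply the missing invariants. The criterion holds for polynomial models of Hamiltonian Hopf bifurcations of all orders of degeneracy. It also yields a saddle--saddle singularity for which the actions are complete in the analytic category but not in the smooth one.

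\smallskip\noindent\textit{Keywords}: Liouville integrability; singular Lagrangian fibration; action variables; monodromy; relative de Rham cohomology.
\end{abstract}

\maketitle

\section{Introduction and summary of the results}

This paper concerns the extent to which an integrable Hamiltonian system is determined by its action variables. Such a system $(M,\omega,F)$ consists of a symplectic manifold of dimension $2n$ and an \textit{integral map} $F=(F_1,\dots,F_n)$ whose components Poisson commute and are independent almost everywhere. We always assume that $F$ is proper as a map to an open set $N\subset\R^n$. The connected components of its level sets are called \textit{fibers}; they form a singular Lagrangian fibration $M\to B$. The regular fibers are the Liouville tori, and the \textit{actions} are the integrals
$$
I_\gamma=\frac1{2\pi}\int_\gamma\alpha,\qquad \dd\alpha=\omega,
$$
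over cycles $\gamma$ on these tori.

Bolsinov, Matveev, Miranda and Tabachnikov put forward the principle that the actions should determine the fibration up to a symplectomorphism. They note that it has counterexamples and ask under which assumptions it becomes a theorem \cite[Question~2.1]{BMMT}. So far this question has been treated one class of singularities at a time. The principle holds for toric systems \cite{Delzant}, for simple Morse functions on surfaces \cite{CV,DMT} and for simple focus-focus fibers \cite{VN}; see also \cite{PV,CB}. In the real-analytic category it holds for cuspidal tori \cite{BGK}, for unfolded $A_n$ orbits \cite{Kud}, and for non-degenerate fibers with the connectedness condition of \cite{KO} (a result of Kudryavtseva and Oshemkov; see \cite[\S1]{Kud}). The smooth category is harder, since analytic continuation is not available. Kudryavtseva and Martynchuk \cite{KM} proved the $C^\infty$ statement for parabolic orbits, cuspidal tori and flaps. Martynchuk and V\~u Ng\d{o}c \cite{MV} classified $A_k$ singularities in one degree of freedom, where the principle fails already for $H=y^2+x^4$.

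We give a necessary and sufficient condition, valid for all systems in the following class.

\begin{definition}
A real-analytic integrable system is of \textit{finite type} if, for all $x\in M$ and $0\le k\le n$, the germ at $x$ of the set
$$
\{y\in M^{\CC}\colon F(y)=F(x),\ \operatorname{rank}\dd F(y)\le k\}
$$
has complex dimension at most $k$. Here $M^\CC$ is a complexification of $M$.
\end{definition}

In other words, the complexified fibers consist locally of finitely many orbits. Variants of this condition appear in \cite{Zung,SvS,Garay}. It holds at every non-degenerate singular point, and at every corank one point at which the reduced Hamiltonian has finite Milnor number. For $n=2$ it only requires that the complexified fibers be reduced surfaces with isolated points of rank zero.

As in \cite{KM} and \cite[Problem~2.4]{BMMT}, we compare systems whose fibrations are diffeomorphic. We may then regard them as two symplectic forms on one fibration.

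\begin{definition}\label{def/equiv}
A $C^\infty$ symplectic form on $M$ is \textit{compatible} if it vanishes on the Liouville tori of $F$. Two compatible forms $\omega_0,\omega_1$ are \textit{equivalent} if $\Phi^*\omega_0=\omega_1$ for a diffeomorphism $\Phi$ mapping each fiber to itself. They have \textit{the same actions} if $\omega_1-\omega_0=\dd\beta$, where $\int_\gamma\beta=0$ for every loop $\gamma$ on a Liouville torus.
\end{definition}

Near a fiber, it is enough that corresponding actions differ by constants; see Remark~\ref{rem/affine}.

Let $L$ be a fiber. Intersect a small complex neighborhood of $L$ with the level sets $F=b$, where $b\in\CC^n$ is close to $F(L)$, and call the resulting sets $X_b$. We show in Section~\ref{sec/prelim} that they form a locally trivial fibration over the complement of a discriminant. For real $b$, the set $X_b$ contains the Liouville tori near $L$ on which $F=b$.

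\begin{definition}
The fiber $L$ satisfies the \textit{monodromy condition} if $H_1(X_b;\Q)$ is spanned by the classes obtained from loops on Liouville tori near $L$ by parallel transport along paths avoiding the discriminant.
\end{definition}

The condition does not involve the symplectic form, and it always holds at regular fibers. Our main result is the following.

\begin{theorem}\label{thm/main}
For an integrable system of finite type, the following are equivalent:
\begin{itemize}
\item[\rm i)] any two compatible $C^\infty$ symplectic forms with the same actions are equivalent;
\item[\rm ii)] every fiber satisfies the monodromy condition.
\end{itemize}
If {\rm ii)} fails, then every compatible form is a $C^\infty$ limit of compatible forms that have the same actions and are not equivalent to it.
\end{theorem}

For germs along a fiber, the criterion locates the exact difference between the two categories.

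\begin{theorem}\label{thm/germs}
Let $L$ be a fiber of an integrable system of finite type.
\begin{itemize}
\item[\rm a)] Real-analytic germs along $L$ of compatible forms are determined by their actions, up to real-analytic equivalence, if and only if $L$ satisfies the monodromy condition.
\item[\rm b)] The same holds for $C^\infty$ germs and $C^\infty$ equivalence if and only if $L$ and all sufficiently close fibers satisfy the monodromy condition.
\end{itemize}
\end{theorem}

In Section~\ref{sec/examples} we reduce the monodromy condition to a test on the critical set. We check it for flaps and for a family of systems containing Hamiltonian Hopf bifurcations of all orders, which are degenerate singularities of corank two. We also show that a) and b) differ for a saddle--saddle singularity of a topological type found in the Kovalevskaya top. Thus the analytic theorem of Kudryavtseva and Oshemkov does not carry over to the smooth category.

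We can also say what is missing when the monodromy condition fails. A smooth $1$-form $\beta$ on $M$ has an \textit{almost holomorphic extension} $\tilde\beta$, that is, a smooth $(1,0)$-form on $M^\CC$ extending $\beta$ whose Taylor series at the points of $M$ are holomorphic. It is unique up to forms flat on $M$. Let $F(L)=0$. We say that $\beta$ has \textit{flat complex periods} at $L$ if
$$
\int_{\gamma(t)}\tilde\beta=O(t^\infty),\qquad t\to0^+,
$$
for almost every $v\in\CC^n$ and every subanalytic family of loops $\gamma(t)\subset X_{tv}$ approaching $L$. Two compatible forms have \textit{the same complex actions} if their difference has a primitive with flat complex periods at every fiber.

\begin{theorem}\label{thm/complex}
For every integrable system of finite type, two compatible $C^\infty$ symplectic forms with the same complex actions are equivalent.
\end{theorem}

Hence two such systems are fiberwise symplectomorphic if and only if some fiber-preserving diffeomorphism between them preserves the complex actions.

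\begin{remark}
The analytic structure is used only near one fiber at a time. It therefore suffices that, near each fiber, $F$ become the integral map of a system of finite type after smooth coordinate changes in the source and the target. We do not treat integral maps without such models, or non-compact fibers.
\end{remark}

As in \cite{BGK,KM}, a shift along the Hamiltonian flows reduces the problem to the linear equation $\beta=\dd u+\sum a_i\,\dd F_i$. For holomorphic $\beta$, one solves it by continuing the periods analytically and integrating along the fibers; this idea goes back to Ilyashenko \cite{Il}. For smooth $\beta$, the equation is solved in \cite{KM,MV} by computing in a normal form, and no normal forms are available here. Instead, we show in Section~\ref{sec/periods} that the complex periods of a smooth form have asymptotic expansions which obey a unique continuation principle. This gives a formal solution at each point. In Section~\ref{sec/derham} we pass from formal to smooth solutions. For this we combine the Godbillon--Vey algorithm, in the spirit of Malgrange \cite{Mal2}, with a direct image theorem of Kashiwara and Schapira \cite{KS}. The three theorems are deduced in Section~\ref{sec/proofs}.

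\section{Preliminaries on the complexified fibers}\label{sec/prelim}

From now on the system is of finite type. Let $\xi_i$ be the Hamiltonian vector fields, $\omega(\xi_i,\cdot)=-\dd F_i$. A $1$-form $\beta$ is \textit{relatively closed} if $\dd\beta\wedge\dd F_1\wedge\dots\wedge\dd F_n=0$, and \textit{relatively exact} if $\beta=\dd u+\sum a_i\,\dd F_i$.

We write \textit{definable} for globally subanalytic. We freely use the \L ojasiewicz inequality, definable choice, triangulation and Hardt's triviality theorem \cite{DM}, the Stokes formula for definable chains \cite{Paw}, and the uniform bound for lengths and areas in bounded definable families of curves and surfaces \cite{YC}.

\subsection{The fibration near a fiber}

Fix a fiber $L\subset F^{-1}(0)$ and an analytic embedding $M\subset\R^q$. Near $L$, the complexification of $M$ is a submanifold of $\CC^q$, on which we consider the strictly plurisubharmonic function $\rho=|\operatorname{Im}z|^2$. Choose in it a small definable, conjugation invariant neighborhood $W$ of $L$ such that $(\rho,F)$ maps $W$ properly to $[0,\varepsilon_0)\times\{|b|<\eta_0\}$ and vanishes exactly on $L$. We may assume that there is a retraction $R\colon W\to L$. By semicontinuity of the fiber dimension, we may also assume that the finite type inequalities hold throughout $W$. Let $K\subset W$ be the critical set of $F$.

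Let $O_k$ be the set of points of rank $k$ in $W\cap F^{-1}(0)$. It has dimension at most $k$ and is a union of $k$-dimensional orbits. Hence it is a manifold whose tangent spaces are spanned by the $\xi_i$. Each function $\rho|_{O_k}$ has finitely many critical values; fix $\varepsilon\in(0,\varepsilon_0)$ smaller than all the positive ones. Then the set
$$
Z=\{\xi_1\rho=\dots=\xi_n\rho=0,\ \rho\le\varepsilon\}
$$
meets $F^{-1}(0)$ only in $L$. By the \L ojasiewicz inequality, there are a rational $\theta\in(0,1)$ and a ball $D\subset\CC^n$ about $0$ such that $\rho\le\frac12|F|^\theta$ on $Z\cap F^{-1}(D)$. We shrink $D$ whenever necessary. Let $X$ be the component of $\{\rho\le\varepsilon\}\cap F^{-1}(D)$ containing $L$, and put
$$
X_b=X\cap F^{-1}(b),\qquad X_b(s)=X_b\cap\{\rho\le s\},\qquad \Delta=F(K\cap X).
$$

\begin{lemma}\label{lem/milnor}
\mbox{}
\begin{itemize}
\item[\rm i)] If $b\ne0$ and $s\ge|b|^\theta$, then $X_b(s)$ is a deformation retract of $X_b$.
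\item[\rm ii)] The set $\Delta$ is a proper analytic subset of $D$, the map $X\to D$ is a locally trivial fibration over $D\setminus\Delta$, and $\operatorname{codim}K\ge2$.
\item[\rm iii)] The map $X\to D$ has a holomorphic section. For $b\notin\Delta$, the fiber $X_b$ is connected and $H_1(X_b)\to H_1(X)$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
The flow of $-\operatorname{Re}\sum\overline{\xi_i\rho}\,\xi_i$ preserves $F$ and the rank of $\dd F$, and strictly decreases $\rho$ outside $Z$. This gives i). It also shows that every critical value is attained in $\{\rho\le\varepsilon/2\}$. So $F$ is semiproper on $K\cap\operatorname{int}X$, and its image $\Delta$ is analytic by Kuhlmann's theorem \cite{Kuh}. By Sard's theorem $\Delta\ne D$. The fibers are transverse to $\{\rho=\varepsilon\}$, so Ehresmann's theorem applies. Both the rank of $F|_K$ and the dimension of its fibers are at most $n-1$. This proves ii).

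Regular points are dense in $X_0$, and a transversal through such a point near $L$ is a section. The total space of the fibration over $D\setminus\Delta$ is connected, being the complement of an analytic subset of $X$. Since there is a section, the fibers are connected. The fundamental group of this total space maps onto $\pi_1(X)$. It is generated by loops in $X_b$ and loops in the section, and the latter are contractible in $X$.
\end{proof}

Let $\cH$ be the local system $H_1(X_b;\Q)$ on $D\setminus\Delta$, and let $r$ be its rank. Let $\cR\subset\cH$ be the smallest local subsystem containing the loops on the Liouville tori in $X$. Its rank can only drop when $D$ is shrunk, and we assume that it has stabilized. The monodromy condition means that $\cR=\cH$. By i), it depends neither on $\varepsilon$ nor on the embedding.

By Hardt's theorem there are definable families of loops
$$
\gamma_1(b),\dots,\gamma_r(b)\subset X_b(|b|^\theta),\qquad b\notin\Delta\cup\{0\},
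$$
that form a basis of $H_1(X_b;\Z)$ modulo torsion. They have bounded length and are continuous on each piece of a finite definable partition. In particular, the periods of a relatively closed holomorphic form on $X$ are bounded on each simply connected definable set.

\begin{lemma}\label{lem/basis}
There are relatively closed holomorphic forms $\phi_1,\dots,\phi_r$ on $X$ whose classes form a basis of $H^1(X_b;\CC)$ for generic $b$.
\end{lemma}

\begin{proof}
We use the following case of the finiteness theorem for relative elliptic pairs \cite[Theorem~4.2]{SS}; cf.\ \cite{Garay} for germs at a point. Take finitely many commuting holomorphic differential operators on $W$, depending holomorphically on $b\in D$. Suppose that at each point of $\{\rho=\varepsilon\}\times D$ one of their principal symbols is non-zero on $\partial\rho$. Suppose also that the common zero set of those of order zero in $\{\rho\le\varepsilon\}\times D$ is proper over $D$. Then their Koszul complex on $\cO_{W\times D}$, restricted to $\{\rho\le\varepsilon\}\times D$, has coherent direct images on $D$.

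The operators $\xi_i$ and $F_i-b_i$ satisfy these assumptions. Hence $R^1F_*(C^\bullet|_X)$ is coherent, where $C^\bullet$ is the Koszul complex of $\xi_1,\dots,\xi_n$ on $\cO_W$. Outside $K$, this is the relative de Rham complex, so over $D\setminus\Delta$ the direct image is $\cH^*\otimes\cO_D$. The compact set $X_0$ has a basis of Stein neighborhoods. Therefore the stalk at $0$, and with it all nearby stalks, is generated by finitely many tuples $(g_1,\dots,g_n)$ of functions holomorphic near $X_0$ with $\xi_ig_j=\xi_jg_i$.

The map $\Omega^1\to\cO^n$, $\phi\mapsto(\phi(\xi_i))$, is onto outside $K$. Let $h\not\equiv0$ vanish on $\Delta$. By the Nullstellensatz and Cartan's Theorem B, each tuple multiplied by a power of $h(F)$ comes from a relatively closed form. We choose $\phi_1,\dots,\phi_r$ among these forms.
\end{proof}

The function $\det\bigl(\int_{\gamma_k(b)}\phi_j\bigr)^2$ does not depend on the integer basis. It is thus holomorphic and bounded, and extends to $D$. Fix a holomorphic multiple $\delta\not\equiv0$ of this function that is real on $\R^n$ and vanishes on $\Delta\cup\{0\}$. Put $D^*=\{\delta\ne0\}$. A quantity is \textit{moderate} if it is $O(|\delta(b)|^{-A})$ for some $A$. The period matrix of the $\phi_j$ has a moderate inverse. All estimates below are for small $b\in D^*$.

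\subsection{Loops in the complexified fibers}

Let $\pi_b(w)$ be the point of $X_b$ nearest to $w\in\CC^q$. By the \L ojasiewicz inequality there is $A_0$ with the following property: within distance $|\delta(b)|^{A_0}$ of $\{b\}\times X_b(\varepsilon/2)$, the map $(b',w)\mapsto\pi_{b'}(w)$ is well defined and smooth, and its differential is bounded by $|\delta(b)|^{-A_0}$.

\begin{lemma}\label{lem/filling}
There are constants $C,A$ such that, for $|b|^\theta\le s\le\varepsilon/4$, every loop of length $\ell$ in $X_b(s)$ differs from a combination $\sum m_k\gamma_k(b)$ by the boundary of a rational chain in $X_b(2s)$, where the area of the chain and the $|m_k|$ are at most $C(1+\ell)|\delta(b)|^{-A}$.
\end{lemma}

\begin{proof}
First consider a definable family of loops in the sets $X_b(2s)$. By Hardt's theorem, these sets can be triangulated in a definable way so that the loop and the $\gamma_k(b)$ are simplicial cycles, and only finitely many combinatorial types occur. Choose the $m_k$ and a bounding chain once for each type. Then the coefficients and the areas are bounded.

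Now cut an arbitrary loop into at most $1+\ell|\delta(b)|^{-A_0-1}$ arcs of length at most $|\delta(b)|^{A_0+1}$. Replace an arc with ends $y,y'$ by the projection $\pi_b[y,y']$ of its chord. The projected cone between the arc and the chord has bounded area. It lies in $X_b(2s)$, because $\delta(b)=O(|b|)$. Choose definably a path $c_y$ in $X_b(s)$ from a base point to $y$. The new loop is the sum of the loops $c_y\cdot\pi_b[y,y']\cdot c_{y'}^{-1}$, which belong to one definable family.
\end{proof}

Let $b(t)\to0$ be a definable arc in $D\setminus(\Delta\cup\{0\})$. For small $t>0$, each integer class is represented by a continuous definable family of loops $\gamma(t)\subset X_{b(t)}(|b(t)|^\theta)$. We call such families \textit{admissible}. If the arc is real and the class lies on a Liouville torus, the loops can be taken real. The loops with parameter in $(0,t]$ sweep out a definable chain $C_t$, whose area tends to zero, with
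$$
\partial C_t=\gamma(t)-\gamma(0)
$$
for a cycle $\gamma(0)$ in $L$. Its class is $R_*\gamma(t)$. By Lemma~\ref{lem/milnor}~iii), the limit cycles $\gamma(0)$ over any one arc span $H_1(L)$.

A smooth $2$-form that vanishes on the Liouville tori vanishes on all pairs $\xi_i,\xi_j$, and hence on the strata $O_k\cap M$ of $L$. So compatible forms are exact near $L$, and a relatively closed form $\beta$ defines a class $[\beta]_L\in H^1(L)$. If the loops are real, or if $\beta$ is holomorphic, the Stokes formula gives
\begin{equation}\label{eq/limit}
\lim_{t\to0}\int_{\gamma(t)}\beta=\langle[\beta]_L,\gamma(0)\rangle .
\end{equation}

\begin{remark}\label{rem/affine}
Suppose that $\omega_0$ and $\omega_1$ define the same integer affine structure, in the sense that their actions along each family of cycles differ by a constant. Near $L$, choose a primitive $\beta$ of $\omega_1-\omega_0$ with $[\beta]_L=0$. Its periods on the Liouville tori are locally constant, so they vanish near $L$ by \eqref{eq/limit}. The two germs therefore have the same actions. Globally, Definition~\ref{def/equiv} also requires one primitive to work on all of $M$. A global requirement is unavoidable even for regular fibrations \cite{Duis}.
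\end{remark}

\subsection{A division lemma}

Let $S^k$ be the space of homogeneous polynomials of degree $k$ in auxiliary variables $\tau_1,\dots,\tau_n$, and let
$$
\kappa=\sum_i\dd F_i\wedge\frac{\partial}{\partial\tau_i}\colon\ \Omega^p\otimes S^k\to\Omega^{p+1}\otimes S^{k-1}.
$$

\begin{lemma}\label{lem/division}
For holomorphic germs and for formal series at any point, a $1$-form that annihilates the $\xi_i$ is a unique combination of the $\dd F_i$, and the sequences
$$
0\to\cO\otimes S^{k+1}\xrightarrow{\ \kappa\ }\Omega^1\otimes S^k\xrightarrow{\ \kappa\ }\Omega^2\otimes S^{k-1},\qquad k\ge1,
$$
are exact.
\end{lemma}

\begin{proof}
Outside $K$, this follows from linear algebra and the Poincar\'e lemma for polynomial forms in $\tau$. Preimages are unique, and they extend across $K$ since $\operatorname{codim}K\ge2$. The formal case follows by flatness of completion.
\end{proof}

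\section{Complex periods of smooth forms}\label{sec/periods}

In this section $\beta$ is a smooth relatively closed form near $L$. We prove two statements.

\begin{proposition}\label{prop/continuation}
If $L$ satisfies the monodromy condition and the periods of $\beta$ on the Liouville tori vanish, then $\beta$ has flat complex periods at $L$.
\end{proposition}

\begin{proposition}\label{prop/formal}
If $\beta$ has flat complex periods at $L$, then its Taylor series at each point of $L$ is relatively exact.
\end{proposition}

\subsection{Asymptotic expansions}

Let $\delta\not\equiv0$ be a holomorphic function of several variables $z$ with $\delta(0)=0$. We call a quantity \textit{negligible} if it is $O(|z|^m|\delta(z)|^{-A})$ for one $A$ and all $m$. We will need the following asymptotic form of the Riemann extension theorem.

\begin{lemma}\label{lem/riemann}
Let $u$ be a moderate function on $\{\delta\ne0\}$, not necessarily continuous. Suppose that, for some $A$, the ball with center $z$ and radius $|\delta(z)|^A$ always carries a $C^1$ function $u_z$ such that the suprema of $|u-u_z|$ and $|\bar\partial u_z|$ over this ball are negligible. Then, for all large $k$, the function $\delta^ku$ has an asymptotic expansion at $0$ in $\CC[[z]]$.
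\end{lemma}

\begin{proof}
We may take $A\ge2$. Then $|\delta|$ and $|z|$ vary by a bounded factor on each ball. Hence there is a partition of unity $\chi_\nu$, subordinate to a subcover of bounded multiplicity, with $\dd\chi_\nu=O(|\delta|^{-A})$. Put $v=\delta^k\sum\chi_\nu u_{z_\nu}$. For large $k$, the function $v$ is bounded, $v-\delta^ku=O(|z|^\infty)$, and
$$
\bar\partial v=\delta^k\sum\bigl(\chi_\nu\,\bar\partial u_{z_\nu}+(u_{z_\nu}-u)\,\bar\partial\chi_\nu\bigr)=O(|z|^\infty).
$$
Since $v$ is bounded and $\{\delta=0\}$ has real codimension two, this formula holds across $\{\delta=0\}$ in the sense of distributions.

The uniform estimate for the $\bar\partial$-equation in a ball \cite{HL} gives holomorphic functions $h_j$ on $\{|z|<2^{-j}\}$ with $\sup|v-h_j|=O(2^{-jm})$ for all $m$. Apply the Cauchy estimates to $h_{j+1}-h_j$. They show that the Taylor coefficients of $h_j$ converge at the same rate, and that each derivative of $h_j$ is bounded on $\{|z|<2^{-j-1}\}$ uniformly in $j$. The limit series is the required expansion.
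\end{proof}

The form $\dd\tilde\beta\wedge\dd F_1\wedge\dots\wedge\dd F_n$ is flat on $M$. By the \L ojasiewicz inequality, $\dd F$ has a moderate right inverse. Hence, for complex tangent vectors $w,w'$ annihilated by the holomorphic forms $\dd F_i$,
\begin{equation}\label{eq/closed}
|\dd\tilde\beta(w,w')|\le C_m\,\rho^m|\delta(b)|^{-A}|w||w'|\qquad\text{for all }m.
\end{equation}
Define a class $P(b)\in H^1(X_b;\CC)$ and moderate functions $p_j$ on $D^*$ by
$$
\langle P(b),\gamma_k(b)\rangle=\int_{\gamma_k(b)}\tilde\beta,\qquad P(b)=\sum_jp_j(b)[\phi_j].
$$
Lemma~\ref{lem/filling} and \eqref{eq/closed} show that, for every loop $c$ of length $\ell$ in $X_b(s)$ with $|b|^\theta\le s\le\varepsilon/4$,
\begin{equation}\label{eq/loops}
\Bigl|\int_c\tilde\beta-\langle P(b),c\rangle\Bigr|\le C_m\,s^m|\delta(b)|^{-A}(1+\ell)\qquad\text{for all }m.
\end{equation}

We also need to move paths to nearby fibers. Let $c\colon[0,1]\to X_b(s)$ be a path of bounded length from $y_0$ to $y_1$. Let $y_0',y_1'\in X_{b'}$ lie within distance $|\delta(b)|^{A_0+2}$ of these points. Then
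\begin{equation}\label{eq/move}
c'(t)=\pi_{b'}\bigl(c(t)+(1-t)(y_0'-y_0)+t(y_1'-y_1)\bigr)
\end{equation}
is a path of moderate length in $X_{b'}(2s)$ from $y_0'$ to $y_1'$. Suppose that $y_0',y_1'$ depend holomorphically on a parameter $z$, with moderate derivatives. The first variation formula gives
\begin{equation}\label{eq/variation}
\partial_{\bar z}\int_{c'}\tilde\beta=\int_0^1\dd\tilde\beta(\partial_{\bar z}c',\partial_tc')\,\dd t=O(s^m|\delta(b)|^{-A})\qquad\text{for all }m.
\end{equation}
Indeed, the boundary terms vanish because $\tilde\beta$ has type $(1,0)$. The estimate \eqref{eq/closed} applies because $F(c')=b'$ is holomorphic in $z$ and independent of $t$. If $c$ is a loop, the same holds for the loops $c'=\pi_{b'}\circ c$, with $z=b'$.

\begin{lemma}\label{lem/expansion}
For large $k$, each $\delta^kp_j$ has an asymptotic expansion $\hat p_j\in\CC[[b]]$. The form $\beta$ has flat complex periods at $L$ if and only if all the $\hat p_j$ vanish, that is, all the $p_j$ are negligible.
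\end{lemma}

\begin{proof}
For $b'$ near $b$, repeat the definition of $p_j(b')$ with the basis $\pi_{b'}\circ\gamma_k(b)$. The period matrix of the $\phi_j$ in this basis is holomorphic in $b'$ and has a moderate inverse. By \eqref{eq/loops} and \eqref{eq/variation}, the resulting functions satisfy the assumptions on $u_z$ in Lemma~\ref{lem/riemann}. The second assertion follows from \eqref{eq/loops}, because a formal series that vanishes on almost every ray is zero.
\end{proof}

\subsection{Unique continuation}

We recall a classical fact; see \cite{Del}. Let $f$ be a multivalued holomorphic function on a polydisk minus $\{z_1\cdots z_l=0\}$, whose branches span a finite-dimensional space and are bounded on products of sectors. Then $f$ is a finite sum
\begin{equation}\label{eq/nilsson}
f=\sum_{a\in\CC^l,\ k\in\mathbb N^l}z^a(\log z)^kf_{a,k}(z),
\end{equation}
with $f_{a,k}$ holomorphic on the polydisk. The components of $a$ can be taken in a suitable set of representatives of $\CC/\Z$, and then the $f_{a,k}$ are unique.

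\begin{proof}[Proof of Proposition~\ref{prop/continuation}]
By resolution of singularities there is a proper modification $\sigma\colon\hat D\to D$, defined over $\R$ and invertible over $D^*$, such that $\hat D$ is smooth and both $\delta\circ\sigma$ and the ideal generated by the components of $\sigma$ are locally monomial. The set $E=\sigma^{-1}(0)$ is a compact divisor.

Let $V$ be a polydisk with such monomial coordinates $z$, centered at a point of $E$; at real points we use real coordinates. Let $V^*=V\setminus\{z_1\cdots z_l=0\}$ be its part over $D^*$, and let $\zeta$ be the product of the coordinates that define $E$. For a multivalued flat section $\gamma$ of $\cH$ on $V^*$, put
$$
g_m=\sum_j\hat p_j^{\,<m}(b)\int_{\gamma(b)}\phi_j ,
$$
where $\hat p_j^{\,<m}$ is the part of $\hat p_j$ of degree less than $m$. The expansions \eqref{eq/nilsson} of the periods of the $\phi_j$ give expansions of the $g_m$, over a fixed set of indices, with
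\begin{equation}\label{eq/congruence}
g_{m+1,a,k}\equiv g_{m,a,k}\pmod{\zeta^m}.
\end{equation}
Call $\gamma$ \textit{null} if $\zeta^m$ divides $g_{m,a,k}$ for all $m,a,k$. The null sections form a local subsystem of $\cH$ on $V^*$.

Let $\{z_1=0\}$ be any component of $E\cap V$. We claim that $\gamma$ is null if and only if a branch of it has the following property.
\begin{itemize}
\item[$(*)$] There are $\nu_m\to\infty$ such that $g_m=O(|z_1|^{\nu_m})$ as $z_1\to0$ along a ray, for each value of $(z_2,\dots,z_n)$ in a non-empty open subset of $\CC^{n-1}$ or of $\R^{n-1}$.
\end{itemize}
A null section has this property, uniformly on sectors. Conversely, $(*)$ implies that the coefficient in $g_m$ of each term $z_1^c(\log z_1)^i$ with $\operatorname{Re}c<\nu_m$ vanishes on the given set, and hence identically. By uniqueness in \eqref{eq/nilsson}, the order of $g_{m,a,k}$ in $z_1$ tends to infinity with $m$. So the Taylor series of $g_{m,a,k}$ tend to zero, and \eqref{eq/congruence} shows that $\gamma$ is null.

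Nullity can thus be tested by a growth estimate near a generic point of any component of $E\cap V$. Consequently, the subsystems defined by two charts agree near every point of $E$ that the charts have in common. As $E$ is compact, they glue together. After shrinking $D$, we obtain a local subsystem $\mathcal N\subset\cH$ on $D^*$.

Every small real point of $D^*$ lies in an orthant of one of finitely many real charts. Let $\gamma$ be a family of cycles on Liouville tori over such an orthant. Along each arc on which $z_1\to0$ and the other coordinates are fixed, $\gamma$ is represented by real loops of bounded length. The integral of $\beta$ over these loops is zero. By \eqref{eq/loops}, $\langle P,\gamma\rangle=O(|z_1|^\infty)$, and so $g_m=O(|z_1|^m)$. Hence $\cR\subset\mathcal N$, and the monodromy condition gives $\mathcal N=\cH$.

Finally, apply $(*)$ to a basis of $\cH$ and invert the period matrix of the $\phi_j$. We find that the order of $\hat p_j^{\,<m}\circ\sigma$ along $\{z_1=0\}$ tends to infinity. Therefore $\hat p_j\circ\sigma=0$. The Jacobian of $\sigma$ is not identically zero, so $\hat p_j=0$.
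\end{proof}

\subsection{Formal primitives}

\begin{proof}[Proof of Proposition~\ref{prop/formal}]
Let $x\in L$, and let $\hat\beta$ be the Taylor series of $\beta$ at $x$. Choose a germ $\Lambda$ of an $n$-dimensional complex submanifold that meets $X_0$ only at $x$. Then $F|_\Lambda$ is finite, of some degree $d$. Replace $\delta$ by a multiple that vanishes on its branch locus.

For $y$ near $x$ with $b=F(y)\in D^*$, let $y_1(b),\dots,y_d(b)$ be the points of $\Lambda\cap X_b$. The numbers $|b|^\theta$, $\rho(y)$ and $\rho(y_l(b))$ are at most $s=|y-x|^{\theta'}$ for some rational $\theta'>0$. By Lemma~\ref{lem/milnor}, we can choose definably paths $c_l(y)$ in $X_b(s)$ from $y_l(b)$ to $y$. Define the bounded function
$$
u(y)=\frac1d\sum_{l=1}^d\int_{c_l(y)}\tilde\beta .
$$
We apply Lemma~\ref{lem/riemann} at $x$, with $\delta\circ F$ in place of $\delta$. The $p_j$ are negligible. By Lemma~\ref{lem/filling} and \eqref{eq/loops}, so is the integral of $\tilde\beta$ over any loop of moderate length in $X_b$ on which $\rho=O(s)$. Thus another choice of such paths changes $u$ by a negligible amount. The branches $y_l(b)$ are holomorphic and have moderate derivatives. Moving the paths by \eqref{eq/move} and using \eqref{eq/variation}, we get the required local functions. Hence $\delta(F)^ku$ has an expansion $\hat v$ in the ring $\hat\cO_x$ of formal series at $x$.

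Let $g_i^t$ be the flow of $\xi_i$. By the same estimate for loops, if $k$ is large, then
$$
\delta(F(y))^k\Bigl(u(g_i^ty)-u(y)-\int_0^t\tilde\beta(\xi_i)(g_i^{t'}y)\,\dd t'\Bigr)=O\bigl((|y-x|+|t|)^\infty\bigr).
$$
Comparing the terms linear in $t$, we obtain
\begin{equation}\label{eq/torsion}
\xi_i\hat v=\delta(F)^k\hat\beta(\xi_i),\qquad i=1,\dots,n.
\end{equation}

It remains to remove the factor $\delta(F)^k$. Put $T=\CC[[b]]$. Since $\dim X_0=n$, the ring $\hat\cO_x$ is faithfully flat over $T$. We claim that, for every ideal $I\subset T$, the common kernel of the $\xi_i$ on $\hat\cO_x/I\hat\cO_x$ is $T/I$.

Let $I$ be the maximal ideal $\mathfrak m$. The fiber $X_0$ is a complete intersection that is generically reduced, so $\hat\cO_x/\mathfrak m\hat\cO_x$ is reduced. Each non-zero element of this ring is therefore non-zero on some formal arc in $X_0$ that is not contained in $K$. The velocity of such an arc is a combination of the $\xi_i$ over the field of Laurent series. So an element of the kernel is constant on all these arcs, and hence constant. For $I$ of finite colength, flatness and induction on the colength show that the kernel has dimension at most $\dim T/I$. It contains $T/I$, so the two are equal. The general case follows by passing to the limit over the ideals $I+\mathfrak m^j$ and using Krull's intersection theorem.

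By \eqref{eq/torsion} and the claim for $I=(\delta^k)$, we have $\hat v=h(F)+\delta(F)^k\hat u$ for some $h\in T$ and $\hat u\in\hat\cO_x$. Then $\xi_i\hat u=\hat\beta(\xi_i)$, and Lemma~\ref{lem/division} applies to $\hat\beta-\dd\hat u$.
\end{proof}

\section{A smooth relative de Rham theorem}\label{sec/derham}

\begin{theorem}\label{thm/derham}
Let the system be of finite type. A smooth relatively closed $1$-form $\beta$ on $M$ can be written as $\dd u+\sum a_i\,\dd F_i$ with $u,a_i\in C^\infty(M)$ if and only if it has flat complex periods at every fiber.
\end{theorem}

The proof uses three known results. For a closed subanalytic subset $Y$ of a real-analytic manifold, let $\mathcal W_Y$ be the sheaf of Whitney jets on $Y$, that is, of complex-valued smooth functions modulo those flat on $Y$.

\begin{itemize}
\item[(W1)] A smooth section lies in the image of a morphism of real-analytic vector bundles, acting on smooth sections, as soon as its Taylor series at each point lies in the image on formal sections \cite[Chap.~VI]{Mal1}.
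\item[(W2)] The de Rham complex with coefficients in $\mathcal W_Y$ is a resolution of $\CC_Y$ \cite{BP,Chen}. In particular, a closed Whitney $1$-form on $Y$ with zero periods is exact.
\item[(W3)] There is an exact functor $G\mapsto G\wt C^\infty_N$ on $\R$-constructible sheaves on $N$, with $\CC_Y\wt C^\infty_N=\mathcal W_Y$. Let $p\colon M\times N\to N$ be the projection, and let $Y\subset M\times N$ be closed, subanalytic and proper over $N$. Then the cohomology sheaves of the de Rham complex along $M$ satisfy
$$
H^j\bigl(p_*(\mathcal W_Y\otimes\Omega_M^\bullet)\bigr)\simeq(R^jp_*\CC_Y)\wt C^\infty_N ,
$$
naturally in $Y$ \cite[\S2 and Theorem~3.5]{KS}.
\end{itemize}

We shall apply (W3) to the graph $\Gamma$ of $F$. In terms of $\tau=b-F(x)$, Whitney jets on $\Gamma$ are formal series in $\tau$ with coefficients in $C^\infty(M)$. The differential along $M$ becomes $\dd-\kappa$.

\begin{lemma}\label{lem/GV}
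Suppose that the Taylor series of $\beta$ at every point is relatively exact. Then there are smooth $1$-forms $\beta_I$, $I\in\mathbb N^n$, with $\beta_0=\beta$, such that $\Theta=\sum\tau^I\beta_I/I!$ satisfies $(\dd-\kappa)\Theta=0$.
\end{lemma}

\begin{proof}
We construct the homogeneous parts $\Theta^k$ by induction, starting with $\Theta^0=\beta$. We require that $\kappa\Theta^{k+1}=\dd\Theta^k$, and that at each point the Taylor series of $\Theta^k$ have the form $\dd a^k-\kappa a^{k+1}$, where $a^j$ is a formal function with values in $S^j$.

If $\Theta^k$ has this form, then the Taylor series of $\dd\Theta^k$ is $\kappa\,\dd a^{k+1}$. By (W1), there is a smooth $\Theta^{k+1}$ with $\kappa\Theta^{k+1}=\dd\Theta^k$. At each point, $\Theta^{k+1}-\dd a^{k+1}$ is formally in the kernel of $\kappa$. By Lemma~\ref{lem/division} it is in the image of $\kappa$, so the induction continues.
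\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm/derham}]
If $\beta$ is relatively exact, then $\tilde\beta=\dd\tilde u+\sum\tilde a_i\,\dd F_i$ up to a form flat on $M$, and so the complex periods are flat.

Conversely, suppose that they are flat. By Proposition~\ref{prop/formal} and Lemma~\ref{lem/GV}, we have a closed Whitney form $\Theta$ on $\Gamma$. By (W3), it defines a section $[\Theta]$ of $G\wt C_N^\infty$, where $G=R^1F_*\CC$. We show that $[\Theta]=0$.

Let $L$ be a fiber, say with $F(L)=0$. Let $\gamma(t)$ be an admissible family over a generic ray $b=tv$. For fixed $t$, consider the form
$$
\sum_{|I|\le m}(tv-F)^I\tilde\beta_I/I!
$$
on $W$. It equals $\tilde\beta$ on $X_{tv}$. Since $(\dd-\kappa)\Theta=0$, its differential is $O(|tv-F|^m)+O(\rho^\infty)$, which is $O(t^m)$ on the chain $C_t$. The Stokes formula gives
$$
\int_{\gamma(t)}\tilde\beta=\sum_{|I|\le m}\frac{(tv)^I}{I!}\int_{\gamma(0)}\beta_I+O(t^m).
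$$
The left-hand side is flat, the cycles $\gamma(0)$ span $H_1(L)$, and $v$ is generic. The forms $\beta_I$ are relatively closed, and we conclude that $[\beta_I]_L=0$ for all $I$.

The restriction of $\Theta$ to $L\times\{0\}$ is a formal series in $b$. Its coefficients are closed Whitney forms on $L$ with the same periods as the $\beta_I/I!$. By (W2) they are exact. Now use the naturality in (W3) for the inclusions $F^{-1}(b)\times\{b\}\subset\Gamma$. It shows that, for each $b\in N$, the image of $[\Theta]$ in $G_{\{b\}}\wt C_N^\infty$ is zero, where $G_{\{b\}}$ is the skyscraper quotient of $G$ at $b$.

Choose a subanalytic triangulation of $N$ such that $G$ is constant, of rank $r_\Sigma$, on each open simplex $\Sigma$. Restriction to the simplices embeds $G$ in $\bigoplus_\Sigma(\CC_{\overline\Sigma})^{r_\Sigma}$. By exactness, $G\wt C^\infty_N$ embeds in $\bigoplus_\Sigma(\mathcal W_{\overline\Sigma})^{r_\Sigma}$. The jet at $b$ of each component of $[\Theta]$ depends only on the image of $[\Theta]$ in $G_{\{b\}}\wt C_N^\infty$, so it vanishes. Hence $[\Theta]=0$.

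Thus, locally over $N$, we have $\Theta=(\dd-\kappa)\mathbf a$ for a series $\mathbf a$ in $\tau$ with smooth coefficients. Setting $\tau=0$ and taking real parts, we see that $\beta$ is relatively exact locally over $N$. Multiplication by a function of $F$ preserves relative exactness, so a partition of unity on $N$ completes the proof.
\end{proof}

\section{Symplectic classification}\label{sec/proofs}

\subsection{Sufficiency}

The next lemma extends to $n$ degrees of freedom a formula from \cite{BGK} and \cite[Lemma~2.1]{KM}. It does not require a path of symplectic forms between $\omega_0$ and $\omega_1$.

\begin{lemma}\label{lem/shift}
Let $\omega_0$ and $\omega_1=\omega_0+\dd\beta$ be compatible forms, where $\beta=\dd u+\sum a_i\,\dd F_i$. Then they are equivalent. If all the data are real-analytic, so is the equivalence.
\end{lemma}

\begin{proof}
Let $g\colon\R^n\times M\to M$ be the action generated by $F$ with respect to $\omega_0$. Then $g^*\omega_0=\omega_0-\sum\dd t_i\wedge\dd F_i$. Hence $\Phi(x)=g(-a(x),x)$ satisfies
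$$
\Phi^*\omega_0=\omega_0+\sum\dd a_i\wedge\dd F_i=\omega_1 .
$$
Since $\omega_1$ is non-degenerate, $\Phi$ is a local diffeomorphism. It maps each fiber to itself, so it is proper and therefore a covering. On a Liouville torus it is homotopic to the identity, so the covering has one sheet.
\end{proof}

Theorem~\ref{thm/complex} follows from Theorem~\ref{thm/derham} and Lemma~\ref{lem/shift}. Together with Proposition~\ref{prop/continuation}, it gives the implication ii)~$\Rightarrow$~i) of Theorem~\ref{thm/main}. Applied to a saturated neighborhood of $L$, this implication gives the `if' part of Theorem~\ref{thm/germs}~b).

In the situation of Theorem~\ref{thm/germs}~a), the primitive $\beta$ can be chosen real-analytic, since analytic forms compute de Rham cohomology. The `if' part then follows from Lemma~\ref{lem/shift} and the next lemma, after taking real parts.

\begin{lemma}\label{lem/analytic}
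Let $L$ satisfy the monodromy condition. A relatively closed holomorphic form $\beta$ near $L$ with zero periods on the Liouville tori is relatively exact near $L$, with holomorphic $u$ and $a_i$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is defined on $X$. By analytic continuation, its periods vanish on $\cR=\cH$. Integrate $\beta$ along the fibers, starting from the section of Lemma~\ref{lem/milnor}. This defines a holomorphic function $u$ outside $F^{-1}(\Delta)$. It is bounded, since the paths can be chosen in a definable family, so it extends across $F^{-1}(\Delta)$. Now apply Lemma~\ref{lem/division} to $\beta-\dd u$.
\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lem/invisible}
Suppose that $L$ does not satisfy the monodromy condition. Then there are a real-analytic relatively closed form $\beta$ near $L$, with zero periods on the Liouville tori, and an admissible family $\gamma(t)$ over a ray $tv$ in $D^*$, such that $f(t)=\int_{\gamma(t)}\beta$ tends to zero but is not $O(t^\infty)$.
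\end{lemma}

\begin{proof}
Let $k<r$ be the rank of $\cR$. We may assume that $\phi_1,\dots,\phi_k$ are generically independent on $\cR$. Form the period matrix of $\phi_1,\dots,\phi_{k+1}$ on a basis of the lattice of integer classes in $\cR$, and let $m_j$ be its minor that omits $\phi_j$. The products $m_jm_{k+1}$ do not depend on this basis and are bounded, so they are holomorphic on $D$. The form
$$
\delta(F)\sum_{j=1}^{k+1}(-1)^j(m_jm_{k+1})(F)\,\phi_j
$$
has zero periods on $\cR$, and its class in $H^1(X_b;\CC)$ is generically non-zero. The real and imaginary parts of its restriction to $M$ have zero periods on the Liouville tori. Let $\beta$ be one of them whose holomorphic extension has a non-zero class at some $v\in D^*$.

Continuing along the complex line through $v$, we find a period $f(t)$ that is not identically zero near $t=0$. It has the form \eqref{eq/nilsson}, so it is not flat. It tends to zero because of the factor $\delta$.
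\end{proof}

We must exclude all equivalences, including those not isotopic to the identity.

\begin{proposition}\label{prop/countable}
Let $\beta$ be as in Lemma~\ref{lem/invisible}, and let $\omega_0$ be a compatible form. There are at most countably many $\mu\in\R$ for which the germs of $\omega_0$ and $\omega_0+\mu\,\dd\beta$ along $L$ are $C^\infty$ equivalent.
\end{proposition}

\begin{proof}
Let $\alpha$ be a primitive of $\omega_0$ near $L$. It is relatively closed; let $P_\alpha$ be the class attached to it in Section~\ref{sec/periods}. Suppose that $\Phi$ is an equivalence with $\Phi^*\omega_0=\omega_0+\mu\,\dd\beta$, and let $\tilde\Phi$ be an almost holomorphic extension of $\Phi$. The differential of $\tilde\Phi^*\tilde\alpha-\tilde\alpha-\mu\beta$ is flat on $M$. By the Stokes formula on $C_t$, the integral of this form over $\gamma(t)$ is a constant plus $O(t^\infty)$.

The map $F\circ\tilde\Phi-F$ is also flat on $M$. Hence the loop $\tilde\Phi(\gamma(t))$ is $O(t^\infty)$-close to its projection by $\pi_{tv}$. The projected loops have moderate length, lie in $\{\rho\le Ct^\theta\}$ and depend continuously on $t$. They therefore represent an integer class $\gamma_\mu$ that is flat along the ray. The linear homotopy between the two loops has area $O(t^\infty)$. By \eqref{eq/loops},
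$$
\mu f(t)=\langle P_\alpha(tv),\gamma_\mu-\gamma\rangle+\mathrm{const}+O(t^\infty).
$$
Since $f$ is not the sum of a constant and a flat function, $\mu$ is determined by $\gamma_\mu$. There are only countably many integer classes.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm/main} and \ref{thm/germs}]
Suppose that the monodromy condition fails at $L$. For small $\mu$, the germ $\omega+\mu\,\dd\beta$ is real-analytic and compatible, and has the same actions as $\omega$. So Proposition~\ref{prop/countable} proves the `only if' part of Theorem~\ref{thm/germs}~a).

Let $\chi$ be a bump function on $\R^n$, with small support and equal to $1$ near $F(L)$. Extend $\chi(F)\beta$ by zero from a saturated neighborhood of $L$ to $M$. For small $\mu$, the forms $\omega_0+\mu\,\dd(\chi(F)\beta)$ are compatible and have the same actions as $\omega_0$. All but countably many of them are not equivalent to $\omega_0$. This completes the proof of Theorem~\ref{thm/main}.

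Finally, suppose that the condition fails at distinct fibers $L_j\ne L$ converging to $L$. Make such a perturbation near each $L_j$, with disjoint supports. Choose the parameters $\mu_j$ outside the exceptional sets and so small that the sum is smooth and symplectic. An equivalence of germs along $L$ would be defined near $L_j$ for large $j$, which is impossible. This proves Theorem~\ref{thm/germs}~b).
\end{proof}

\section{Flaps, Hopf bifurcations and a saddle--saddle singularity}\label{sec/examples}

Call a fiber \textit{simple} if its critical points form one non-degenerate orbit, which is elliptic or hyperbolic of corank one, or focus-focus of corank two.

\begin{lemma}\label{lem/simple}
Simple fibers satisfy the monodromy condition.
\end{lemma}

\begin{proof}
Let $O$ be the critical orbit. Near a point of $L\setminus O$, the fiber $X_b$ is contractible. By Vey's normal form \cite{Vey}, near a point of $O$ it is homotopy equivalent to an annulus or, in the focus-focus case, to a product of two annuli. By the Mayer--Vietoris argument, the kernel of $R_*\colon H_1(X_b;\Q)\to H_1(L;\Q)$ is spanned by the one or two vanishing cycles.

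The group $H_1(L;\Q)$ is spanned by loops in $O$ and by loops that leave $O$ and return along a separatrix. Up to a multiple, each of these is a limit of loops on Liouville tori. It remains to see that the vanishing cycles lie in $\cR$. In the elliptic case, the vanishing cycle is real. In the other cases, a real loop that follows a separatrix crosses each annulus once. By the Picard--Lefschetz formula, its monodromy around each branch of $\Delta$ adds the corresponding vanishing cycle, up to sign.
\end{proof}

The following test avoids computing the monodromy at more complicated fibers.

\begin{proposition}\label{prop/test}
A fiber $L$ satisfies the monodromy condition provided that
\begin{itemize}
\item[\rm a)] no non-zero class in $H^1(L;\R)$, extended to a neighborhood of $L$, vanishes on all Liouville tori near $L$;
\item[\rm b)] for every complex neighborhood $V$ of $L$, each irreducible component of $K\cap V$ of codimension two that meets $L$ also meets a simple fiber.
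\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the space of germs along $L$ of relatively closed holomorphic forms with zero periods on the Liouville tori, and let $\beta\in\mathcal Z$. By Lemma~\ref{lem/division} with $k=1$, the sheaf $\Omega^2/\sum\dd F_i\wedge\Omega^1$ has a locally free resolution of length two. So the support of a section has no components of codimension greater than two. The section defined by $\dd\beta$ is supported in $K$. It vanishes near the simple fibers, by Lemmas~\ref{lem/simple} and \ref{lem/analytic}. By b), it vanishes near $L$.

On a Stein neighborhood of $L$ we can therefore write $\dd\beta=\sum\dd F_i\wedge\beta_i$. The forms $\beta_i$ are relatively closed, and their periods are the partial derivatives of those of $\beta$. Hence $\beta_i\in\mathcal Z$. By a) and \eqref{eq/limit}, every form in $\mathcal Z$ has zero class in $H^1(L)$. Applying \eqref{eq/limit} again, we see that each period of $\beta$ along a ray tends to zero with all its derivatives, so it is flat. By Lemma~\ref{lem/invisible}, the monodromy condition holds.
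\end{proof}

\begin{example}[Cuspidal tori and flaps]
Near a parabolic orbit, where $F=(x^2-y^3+\lambda y,\lambda)$, the critical set $\{x=0,\ \lambda=3y^2\}$ is smooth and contains elliptic orbits. A cuspidal torus is homeomorphic to a torus, and its cycles are carried by the Liouville tori with $\lambda<0$. At an elliptic-elliptic point, both branches of the critical set contain elliptic orbits. Proposition~\ref{prop/test} applies in both cases, and the remaining singular fibers of a flap are simple. For analytic integral maps, this gives another proof of the completeness of the actions established in \cite{KM}.
\end{example}

\begin{example}[Hamiltonian Hopf bifurcations]
Let $k\ge1$. On $T^*\R^2\times T^*\mathbb T^k$, with coordinates $(q,p,\varphi,\lambda)$, consider $F=(H,J,\lambda)$, where
\begin{gather*}
H=p_1^2+p_2^2+V_\lambda(s),\qquad J=q_1p_2-q_2p_1,\\
V_\lambda(s)=s^{k+1}+\lambda_ks^k+\dots+\lambda_1s,\qquad s=q_1^2+q_2^2 .
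\end{gather*}
The points with $q=p=0$ and $\lambda_1=0$ are degenerate, of corank two. They are supercritical, subcritical or higher order Hopf bifurcations, according to whether the coefficient of $s^2$ is positive, negative or zero. We claim that every fiber satisfies the monodromy condition. Thus the actions are complete $C^\infty$ invariants, both globally and near each fiber.

The complex critical set is the image of the smooth hypersurface $\{V_\lambda'(s)=\nu^2\}$ in the space of $(q,\nu,\varphi,\lambda)$ under the finite map given by $p=\nu(-q_2,q_1)$. On it, $J=\nu s$ and $H=(sV_\lambda)'$. So $s$ and $\nu$ take finitely many values on each level set. The corank is two only at $q=p=0$. Hence the system is of finite type. With $w=q\cdot p$, the quotient of a real fiber $\{H=h,\ J=j\}$ by the symmetry group $\mathbb T^{k+1}$ is a component of the curve
$$
w^2=Q(s)=s(h-V_\lambda(s))-j^2,\qquad s\ge0 .
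$$

This component is a point or a chain of ovals. So $H_1(L;\R)$ is spanned by loops in $\mathbb T^{k+1}$-orbits and by lifts of the ovals. When $j^2$ is slightly increased, each oval gives rise to a Liouville torus. This proves a).

For $j\ne0$, the coefficients of $Q$ are local coordinates on the target, and critical orbits correspond to multiple roots. A generic critical value gives exactly one double root. Hence a generic real point of the hypersurface is mapped to a simple fiber. This proves b) for the branches of $K$ that come from real points of the hypersurface. A real critical point has a non-real preimage only if $q=p=0$ and $\lambda_1<0$. The two branches through such a point contain all the nearby focus-focus points $q=p=0$, and their fibers are simple when $V_\lambda$ has simple roots. So b) holds in this case too.
\end{example}

\begin{example}[Analytic versus smooth completeness]
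Let $H_1=y^2+x^4-x^2$ on $\R^2$, and let $H_2=z_1^2-z_2^2$ on the part $|H_2|<1$ of the unit sphere in $\R^3$. Take the quotient of the product system by the free symplectic involution
$$
(x,y,z_1,z_2,z_3)\mapsto(-x,-y,z_1,-z_2,-z_3).
$$
The fiber $L=\{H_1=H_2=0\}$ is non-degenerate and has a single point of rank zero. Its topological type $(B\times C_2)/\Z_2$ occurs in the Kovalevskaya top and satisfies the connectedness condition \cite{KO}.

Condition a) holds for the product, since the homology of each factor is spanned by nearby ovals. It therefore holds for the quotient. The critical set has two components along $L$, namely $\{x=y=0\}$ and $\{z_1=z_2=0\}$. The first meets the simple fibers with $H_1=0$, $H_2\ne0$. The second meets the fibers with $H_1>0$, $H_2=0$, which are simple because the involution exchanges the poles. So $L$ satisfies the monodromy condition.

For small $H_1<0$, the involution exchanges the two ovals of $H_1$. The fiber $L'$ with this value of $H_1$ and with $H_2=0$ thus has a neighborhood that is a direct product. On this neighborhood, let $\beta$ be the pull-back of a primitive of $z_3\,\omega_{S^2}$ on the sphere. Each oval of $H_2$ bounds a disk that is symmetric under $z_3\mapsto-z_3$, so $\beta$ has zero periods on the Liouville tori. However, $\beta$ is not relatively exact, since the restriction of $\dd\beta$ to the sphere does not vanish at the poles. By Lemma~\ref{lem/analytic}, the fibers $L'$ fail the monodromy condition, and they accumulate at $L$.

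By Theorem~\ref{thm/germs}, the actions are a complete set of symplectic invariants of the germ along $L$ in the real-analytic category, but not in the $C^\infty$ category.
\end{example}

\end{document}
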